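\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{Definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathbb J}
\newcommand{\CH}{\mathcal H}
\newcommand{\CS}{\mathcal S}
\newcommand{\CO}{\mathcal O}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CN}{\mathcal N}
\newcommand{\CD}{\mathcal D}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\zo}{z^{\rm opt}}

\begin{document}
\title{Growth of Sobolev Norms beyond Quadratic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

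\begin{abstract}
Liang, Luo and Zhao classified the growth of Sobolev norms for reducible quadratic Hamiltonians. They showed that it is given by the fastest classical orbit, and predicted that this correspondence extends to non-quadratic Hamiltonians. We decide, for every symplectic normal form, whether it survives perturbation. For generic data it survives all perturbations of order $m<2$ if and only if the normal form is hyperbolic, or is dominated by its linear term and $m<1$. For every other normal form, a smoothing perturbation destroys it. The positive result extends to non-reducible systems, among them quasi-periodic ones with a positive Lyapunov exponent.

For the harmonic oscillator we find the exact size of the failure. Under perturbations of order $m$, the fastest $\CH^s$-growth compatible with classical stability is $(t/\log t)^{s/(2-m)}$, and the fastest classical escape compatible with quantum stability is $(t/\log t)^{1/(2-m)}$.
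\end{abstract}
\maketitle

\section{Introduction of the Main Results}

We study the Schr\"odinger equation
\begin{equation}\label{PDE}
i\partial_t\psi=(h_0+p)^W(t)\,\psi,\qquad t\ge0,\quad x\in\R^n,
\end{equation}
where $W$ denotes Weyl quantization. The symbol $h_0(t,z)$ is a real polynomial of degree at most two in $z=(x,\xi)\in\R^{2n}$, with bounded continuous coefficients. The corresponding classical system is
\begin{equation}\label{ODE}
z'=\J\nabla(h_0+p)=\CA(t)z+\ell(t)+\J\nabla p(t,z),\qquad \J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}.
\end{equation}
The perturbation $p$ is real, and all its $z$-derivatives are continuous in $(t,z)$. For $m<2$ we use two classes, with constants independent of $t$:
\begin{itemize}
\item $p\in\Gamma^m$ if $|\partial_z^\alpha p|\le C_\alpha\la z\ra^{m-|\alpha|}$ for all $\alpha$. We put $\Gamma^{-\infty}=\bigcap_m\Gamma^m$.
\item $p\in\tG^m$ if $p(t,0)$ is bounded and $|\partial_z^\alpha p|\le C_\alpha\la z\ra^{m-1}$ for $|\alpha|\ge1$.
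\end{itemize}
Thus $\Gamma^m\subset\tG^m$, and $\tG^1$ contains the potentials $V(t,x)$ with bounded $x$-derivatives and bounded $V(t,0)$. The Sobolev space $\CH^s$ has the norm $\|u\|_s=\|(-\Delta+|x|^2)^{s/2}u\|_{L^2}$. Let $\Phi(t,\tau)$ be the resolvent of $z'=\CA(t)z$, let $z_*$ solve $z'=\CA(t)z+\ell(t)$ with $z_*(0)=0$, and put
$$\Phi(t)=\Phi(t,0),\qquad G(t)=\|\Phi(t)\|+|z_*(t)|.$$

\subsection{Symplectic normal forms and persistence of growth rates}

The Hamiltonian $h_0$ is \emph{reducible} if an affine symplectic change of variables, bounded together with its time derivative, turns $z'=\CA(t)z+\ell(t)$ into a constant system $z'=\CB z+l$. For $p=0$ and reducible $h_0$, Liang, Luo and Zhao \cite[Theorems 1.1, 1.2, 1.4]{LLZ} listed all normal forms and growth rates. They proved that every non-zero solution satisfies $\|\psi(t)\|_s\simeq\la\zo(t)\ra^s$, where $\zo$ is a classical orbit of optimal growth. Earlier cases are in \cite{BGMR18}, and a non-reducible one is in \cite{LZZ}. Recently Liang and Zhao \cite[Theorem 1.2]{LZ} removed reducibility: for every quadratic Hamiltonian, $\|\psi(t)\|_s\simeq G(t)^s$.

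The remark after \cite[Theorem 1.4]{LLZ} predicts that the correspondence also holds for non-quadratic Hamiltonians. It cites as evidence a time periodic perturbation of order zero of the harmonic oscillator, due to Maspero \cite{Mas}. A smoothing perturbation can always create a stationary state (Remark \ref{stationary}), so the prediction has to be read for generic data.

\begin{Definition}{\bf (Correspondence property)}
A solution $\zo$ of \eqref{ODE} is \emph{optimal} if every solution is $O(\la\zo(t)\ra)$. The Hamiltonian $h_0+p$ has the \emph{correspondence property} if an optimal solution exists and, for each $s>0$, the estimate $\|\psi(t)\|_s\simeq\la\zo(t)\ra^s$, $t\ge0$, holds for an open dense set of $\psi(0)\in\CH^s$.
\end{Definition}

We divide the reducible Hamiltonians into three types.
\begin{itemize}
\item \emph{Hyperbolic}: $\CB$ has an eigenvalue off the imaginary axis. In the list of \cite{LLZ}, a block QNF1 or QNF2 occurs.
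\item \emph{Drifting}: $h_0$ is not hyperbolic and $G(t)/\|\Phi(t)\|$ is unbounded. The leading growth then comes from the linear term of a block QNF4 or QNF5, as for the Stark Hamiltonian.
\item \emph{Neutral}: all other cases. Then $G(t)\simeq\la t\ra^d$ for an integer $d\ge0$.
\end{itemize}

\begin{Theorem}\label{main1}{\bf (Persistence of growth rates)}
Let $h_0$ be reducible and $-\infty\le m<2$. Then $h_0+p$ has the correspondence property for every $p\in\Gamma^m$ if and only if $h_0$ is hyperbolic, or $h_0$ is drifting and $m<1$. More precisely:
\begin{itemize}
\item[(i)] Let $h_0$ be hyperbolic and $p\in\tG^m$ with $m<2$, or drifting and $p\in\tG^m$ with $m<1$. Then \eqref{ODE} has an optimal solution, with $\la\zo(t)\ra\simeq G(t)$. For each $s>0$, all solutions satisfy $\|\psi(t)\|_s\lesssim G(t)^s\|\psi(0)\|_s$, and
\begin{equation}\label{rate}
\|\psi(t)\|_s\simeq G(t)^s,\qquad t\ge0,
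\end{equation}
for an open dense set of $\psi(0)\in\CH^s$.
\item[(ii)] Let $h_0$ be hyperbolic or drifting. There are $\varepsilon>0$ and $N_0$ such that, if $p\in\tG^1$ and $|\partial_z^\alpha p|\le\varepsilon$ for $1\le|\alpha|\le N_0$, then the conclusions of (i) hold, with \eqref{rate} valid for \emph{every} $\psi(0)\in\CH^s\setminus\{0\}$.
\item[(iii)] Let $h_0$ be neutral. There is $p\in\Gamma^{-\infty}$ such that every solution of \eqref{ODE} is $O(G(t))$, while for each $s>0$ we have $\sup_t\|\psi(t)\|_s/G(t)^s=\infty$ for a residual set of $\psi(0)\in\CH^s$.
\end{itemize}
\end{Theorem}

The hyperbolic case of (i) comes from a result that needs no reducibility.

\begin{Theorem}\label{main2}{\bf (Non-reducible Hamiltonians)}
Let $0\le\theta<1$ and assume
\begin{equation}\label{E}
\int_0^t\|\Phi(t,\tau)\|\,\|\Phi(\tau)\|^\theta\,d\tau\lesssim\|\Phi(t)\|,\qquad t\ge0.
\end{equation}
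Let $p\in\tG^{1+\theta}$. Then the conclusions of Theorem \ref{main1}(i) about $\psi$ hold. Every solution of \eqref{ODE} is $O(G(t))$, and there are $2n$ solutions with $\max_j\la z_j(t)\ra\simeq G(t)$. If $|\Phi(t)v|\simeq\|\Phi(t)\|$ for some vector $v$, then $h_0+p$ has the correspondence property.
\end{Theorem}

Condition \eqref{E} holds for almost every phase of a quasi-periodic system with a positive Lyapunov exponent (Corollary \ref{qp}).

\subsection{Classical and quantum stability for the harmonic oscillator}

For the harmonic oscillator with a perturbation of order $m$, the general upper bound is $\|\psi(t)\|_s\lesssim\la t\ra^{s/(2-m)}$ \cite{MR,BGMR21}. Delort \cite{Del} showed that it is attained for $m=0$. Further examples are in \cite{Mas,Tho,LMR}. We show that classical stability improves this bound by exactly one logarithm, and that the same happens with the roles reversed.

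Call $h_0+p$ \emph{classically stable} if $\la z(t)\ra\simeq\la z(0)\ra$, and \emph{quantum stable} if $\|\psi(t)\|_s\simeq\|\psi(0)\|_s$ for some $s>0$. In both cases the constants must be independent of $t$ and of the solution.

\begin{Theorem}\label{main3}{\bf (Sharp size of the discrepancy)}
Assume that $G$ is bounded, for instance $h_0=|z|^2/2$. Let $m<2$ be real and put
$$r_m(t)=\Big(\frac{2+t}{\log(2+t)}\Big)^{\frac1{2-m}}.$$
\begin{itemize}
\item[(i)] If $p\in\Gamma^m$ and $h_0+p$ is classically stable, then $\|\psi(t)\|_s\lesssim r_m(t)^s\|\psi(0)\|_s$ for all $s>0$. There is such a $p$ for which $\|\psi(t)\|_s\simeq r_m(t)^s$ for all $s>0$ and all $\psi(0)\in\CH^s$ outside a closed hyperplane.
\item[(ii)] If $p\in\Gamma^m$ and $h_0+p$ is quantum stable, then every solution of \eqref{ODE} is $O(r_m(t))$. There is such a $p$, quantum stable for every $s>0$, for which $\la\zo(t)\ra\simeq r_m(t)$.
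\end{itemize}
In both examples, any finite number of the constants $C_\alpha$ can be taken arbitrarily small.
\end{Theorem}

\begin{remark}
The examples in Theorem \ref{main3} are not periodic in time. The correspondence also fails for small, time periodic, smoothing perturbations (Corollary \ref{per}). Two questions are left open. For non-reducible $h_0$ we have only the sufficient condition \eqref{E}. Our counterexamples are pseudodifferential, and we do not know whether potentials can replace them.
\end{remark}

\subsection{Strategy of proof}
The upper bounds come from weights transported by the affine flow. The lower bounds use Heisenberg's equation and asymptotic observables, in the manner of scattering theory \cite{DG}. For neutral normal forms of polynomial growth we make a bound state leak slowly to ever higher velocities, in the spirit of Bourgain's work on localized potentials \cite{Bou}.

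The logarithm in Theorem \ref{main3} is the Ehrenfest time, and the two upper bounds adapt the long-time Egorov argument of \cite{BGP,BR}. The example in (ii) is built from the echo of Peres \cite{Per}. In the example in (i), a wave packet crosses infinitely many hyperplanes that the classical motion cannot cross. Each crossing combines the idea behind quantum resonances of the kicked rotor \cite{IS} with the two-projection rotations of amplitude amplification \cite{BHMT}.

\subsection{Index of notations}
\begin{enumerate}
\item $a\lesssim b$ means $a\le Cb$ with $C$ independent of time and of the large parameters of the argument. We write $a\simeq b$ if $a\lesssim b\lesssim a$. In two-sided estimates such as \eqref{rate}, the constants may depend on the solution.
\item $D=-i\nabla_x$, $Z=(X,D)$ and $\Lambda=(|X|^2+|D|^2)^{1/2}$, so that $\|u\|_1=\|Zu\|$. Here $\|\cdot\|$ is the $L^2$ norm or an operator norm. We put $\Pi_r=\mathbf 1_{[r,\infty)}(\Lambda)$.
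\item $U(t,\tau)$ is the propagator of \eqref{PDE}, and $U(t)=U(t,0)$. The flow of \eqref{ODE} is $\varphi_{t,\tau}$, and $\varphi^0_{t,\tau}$ is the flow for $p=0$.
\item $X_ba=\J\nabla b\cdot\nabla a$. The Weyl translation $\rho(y)$ satisfies $\rho(y)^*Z\rho(y)=Z+y$. We put $e_0=\pi^{-n/4}e^{-|x|^2/2}$ and $e_y=\rho(y)e_0$.
\end{enumerate}

\subsection{Description of the remaining sections}
Section \ref{pre} collects standard tools. Theorem \ref{main2} is proved in Section \ref{bounds}, Theorem \ref{main1} in Sections \ref{pos} and \ref{neg}, and Theorem \ref{main3} in Section \ref{ehr}. Section \ref{app} treats periodic and quasi-periodic coefficients.

\section{Preliminaries}\label{pre}

\subsection{Weyl calculus and Sobolev norms}
A \emph{weight} is a positive function with $w(z+y)\le C\la y\ra^Kw(z)$. We write $a\in S(w)$ if $|\partial^\alpha a|\le C_\alpha w$ for all $\alpha$. When symbols or weights depend on parameters, all these constants are understood to be uniform.

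We use the following facts \cite[Chapter 4]{Zw}. Symbols in $S(1)$ give bounded operators on every $\CH^s$, with norms controlled by finitely many $C_\alpha$. Composition maps $S(w_1)\times S(w_2)$ to $S(w_1w_2)$. The Taylor remainder after $k$ terms of the Moyal expansion involves only the $k$-th derivatives of the two factors. Since the even terms cancel in a commutator, we obtain the next lemma.

\begin{lemma}\label{comm}
Let $\nabla^ka\in S(w_1)$ and $\nabla^kb\in S(w_2)$ for some $k\ge1$, and write $i[b^W,a^W]=c^W$. Then $c\in S(w_1w_2)$ if $k=1$, or if $a$ is constant near ${\rm supp}\,b$. If $k=3$, then $c-X_ba\in S(w_1w_2)$. If $a$ or $b$ is a polynomial of degree at most two, then $c=X_ba$.
\end{lemma}

The Husimi measure $d\mu_u=(2\pi)^{-n}|\la u,e_z\ra|^2dz$ has mass $\|u\|^2$, and $\|u\|_s^2\simeq\int\la z\ra^{2s}d\mu_u$ \cite{BCG}.

\begin{lemma}\label{hus}
If $a\in S(w)$, then $|\la a^Wu,u\ra|\lesssim\int w\,d\mu_u$ and $\|a^Wu\|^2\lesssim\int w^2d\mu_u$. If $\nabla a\in S(w)$, then $\big|\la a^Wu,u\ra-\int a\,d\mu_u\big|\lesssim\int w\,d\mu_u$.
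\end{lemma}
\begin{proof}
The matrix element $\la a^We_y,e_z\ra$ is an oscillatory Gaussian integral of $a$, centred at $(y+z)/2$ and with frequency $|y-z|$. Integration by parts bounds it by $C_Nw(z)\la y-z\ra^{-N}$, and Schur's test gives the first two estimates. For the third, $\int a\,d\mu_u=\la(a*\gamma)^Wu,u\ra$ with $\gamma=\pi^{-n}e^{-|z|^2}$, and $a-a*\gamma\in S(w)$.
\end{proof}

\subsection{The propagator}
Let $p\in\tG^m$, $m<2$, and $H=(h_0+p)^W$. The symmetric operators $H(t):\CH^{s+2}\to\CH^s$ and the operators $[H(t),\Lambda^2]\Lambda^{-2}:\CH^s\to\CH^s$ are bounded and continuous in $t$, for all $s\ge0$. By \cite[Theorem 1.2]{MR}, there is a unitary propagator preserving every $\CH^s$, and hence $\CS$. Put $Z(t)=U(t)^*ZU(t)$. Lemma \ref{comm} and variation of constants give, on $\CS$,
\begin{equation}\label{heis}
Z(t)=\Phi(t)Z+z_*(t)+\int_0^t\Phi(t,\tau)F(\tau)\,d\tau,\qquad F(\tau)=U(\tau)^*(\J\nabla p)^W(\tau)U(\tau).
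\end{equation}
Classical solutions satisfy the same formula with $F(\tau)=\J\nabla p(\tau,z(\tau))$. Define
$$\CO=\Big\{u\in L^2:\ \liminf_{t\to\infty}\|\Pi_{cG(t)}U(t)u\|>0\ \text{ for some }c>0\Big\}.$$
This set is open in $L^2$, and $\|U(t)u\|_s\gtrsim G(t)^s$ for $u\in\CO\cap\CH^s$.

\subsection{Reduction to constant coefficients}\label{red}
A bounded affine symplectic change of variables is implemented by Weyl translations and metaplectic operators. These and their inverses are uniformly bounded on each $\CH^s$ \cite[Sections 3, 4]{LLZ}. By covariance of the Weyl calculus, $p$ is simply composed with the change of variables, which preserves $\Gamma^m$ and $\tG^m$. So in Theorem \ref{main1} we may assume $\J\nabla h_0=\CB z+l$. If $G$ is bounded, the change of variables $\varphi^0_{t,0}$ lets us assume $h_0=0$.

Write $\CB=\CB_0+\CN$ with $\CB_0$ semisimple, $\CN$ nilpotent and $[\CB_0,\CN]=0$. After a translation, $\CB_0l=0$. If $h_0$ is not hyperbolic, then $e^{t\CB_0}$ is bounded. In that case let $d\ge0$ be defined by $\CN^d\ne0=\CN^{d+1}$. Then
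\begin{equation}\label{zstar}
\|\Phi(t,\tau)\|\simeq\la t-\tau\ra^d,\qquad z_*(t)=\sum_{j=0}^d\frac{t^{j+1}}{(j+1)!}\,\CN^jl .
\end{equation}
Hence $h_0$ is drifting if $\CN^dl\ne0$, and neutral if $\CN^dl=0$.

\section{Bounds of Sobolev norms -- Proof of Theorem \ref{main2}}\label{bounds}

\begin{Proposition}\label{upper}
Let $0\le\theta<1$ and $p\in\tG^{1+\theta}$, and assume $\int_0^t\|\Phi(t,\tau)\|G(\tau)^\theta d\tau\lesssim G(t)$. Then $\|U(t)u\|_s\lesssim G(t)^s\|u\|_s$ for all $s\ge0$, and $\la z(t)\ra\lesssim G(t)\la z(0)\ra$ for all solutions of \eqref{ODE}.
\end{Proposition}
\begin{proof}
By interpolation with the conservation of the $L^2$ norm, we may assume $q=2s\ge2$. Take $u\in\CS$ with $\|u\|=1$. Put $\psi=U(t)u$, $\mu_t=\mu_{\psi(t)}$ and $Y(t)=(\int\la z\ra^qd\mu_t)^{1/q}$. Fix $T$ and let
$$M=\sup_{0\le t\le T}\|\Phi(T,t)\|\ge1,\qquad w_t(z)=\la M^{-1}\varphi^0_{T,t}(z)\ra .$$
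The linear part of $M^{-1}\varphi^0_{T,t}$ has norm at most one. So the $w_t$ are weights, uniformly in $t$ and $T$, and
$$\nabla(w_t^q)\in S\big(M^{-1}\|\Phi(T,t)\|\,w_t^{q-1}\big),\qquad(\partial_t+X_{h_0})w_t^q=0 .$$
By Lemma \ref{hus} and Young's inequality, $E(t)=\la(w_t^q)^W\psi,\psi\ra+C_1\simeq\int w_t^qd\mu_t$ for a large constant $C_1$. Lemmas \ref{comm} and \ref{hus} and H\"older's inequality give
$$|E'|\lesssim M^{-1}\|\Phi(T,t)\|\int w_t^{q-1}\la z\ra^\theta d\mu_t\lesssim M^{-1}\|\Phi(T,t)\|\,E^{1-1/q}\,Y^\theta .$$
We integrate this bound for $(E^{1/q})'$, using $Mw_T\ge\la z\ra$ and $Mw_0\le M+G(T)\la z\ra$. Since $\CA$ is bounded, $M\lesssim1+\int_0^T\|\Phi(T,t)\|dt$. As $Y\ge1$, we obtain
$$Y(T)\lesssim G(T)Y(0)+\int_0^T\|\Phi(T,t)\|\,Y(t)^\theta dt .$$
Thus $K=\sup_{t\le T}Y(t)/G(t)$ satisfies $K\lesssim Y(0)+K^\theta$, and so $K\lesssim Y(0)$. The classical form of \eqref{heis} gives the same integral inequality for $Y=\la z(t)\ra$.
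\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Since $\ell$ is bounded, \eqref{E} gives $G\simeq\|\Phi\|$, and Proposition \ref{upper} applies. By \eqref{heis},
$$z(t)=\Phi(t)z(0)+O\big(\la z(0)\ra^\theta G(t)\big).$$
The classical assertions follow by taking for $z(0)$ a large multiple of each basis vector, or of $v$.

It remains to show that $\CO\cap\CH^s$ is dense in $\CH^s$. Let $u_k$ be the normalized Hermite function of index $(k,\dots,k)$, and let $R=\sqrt{k+1/2}$. Then $\|u_k\|_\sigma\simeq R^\sigma$ for each $\sigma$, and $\|(b\cdot Z)u_k\|=R|b|$ for real $b$. Lemma \ref{hus} and Proposition \ref{upper} give $\|F(\tau)u_k\|\lesssim(RG(\tau))^\theta$. By \eqref{heis}, for large $k$,
$$\|U(t)u_k\|_1\ge R\|\Phi(t)\|-CR^\theta G(t)\ge2cRG(t),$$
with $c>0$ independent of $k$ and $t$. Put $r=cRG(t)$. We have $\|\psi\|_1^2\le r^2+\|\Pi_r\psi\|\,\|\psi\|_2$ for every unit vector $\psi$, and $\|U(t)u_k\|_2\lesssim r^2$. Hence $\|\Pi_rU(t)u_k\|\gtrsim1$.

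On the other hand, for fixed $u\in\CS$ and every $N$, we have $\|\Pi_rU(t)u\|\le r^{-N}\|U(t)u\|_N\lesssim R^{-N}$. So $u+R^{-s-1}u_k\in\CO$ for large $k$, and these vectors tend to $u$ in $\CH^s$.
\end{proof}

\section{Hyperbolic and drifting normal forms -- Proof of Theorem \ref{main1} (i), (ii)}\label{pos}

Under the hypothesis of (ii), with $N_0$ large enough, $\|F(t)\|\le C\varepsilon$. Here and below, constants multiplying $\varepsilon$ depend only on $h_0$.

\subsection{The hyperbolic case}
Let $\lambda>0$ be the largest real part of an eigenvalue of $\CB$. Let $\pi_\pm$ be the spectral projections for the eigenvalues of real part $\pm\lambda$, and let $k$ be maximal with $\CN^k\pi_+\ne0$. Then
$$\|\Phi(t,\tau)\|\simeq\la t-\tau\ra^ke^{\lambda(t-\tau)}\lesssim e^{-\lambda\tau}\|\Phi(t)\|,\qquad0\le\tau\le t .$$
So \eqref{E} holds for every $\theta<1$. Also $|\Phi(t)v|\simeq\|\Phi(t)\|$ whenever $\CN^k\pi_+v\ne0$. Theorem \ref{main2} gives (i).

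For (ii) we show that $\CO=L^2\setminus\{0\}$. Choose a real linear form $f$ with $f\CN^k\pi_+\ne0$, and define the linear forms
$$\eta_t=f\CN^ke^{-t\CB_0}\pi_+,\qquad b_t=k!\,t^{-k}fe^{-t\CB_0}\pi_+ .$$
Then $|\eta_t|\simeq e^{-\lambda t}$, and $|b_t|\lesssim1/G(t)$ for $t\ge1$. The operator
$$A=\eta_0(Z)+\int_0^\infty\eta_\tau(F(\tau))\,d\tau$$
is a bounded symmetric perturbation of $\eta_0(Z)$, so it is essentially self-adjoint on $\CS$. We have $\pi_\pm z_*=0$. By \eqref{heis} and dominated convergence, $b_t(Z(t))\to A$ on $\CS$, and
\begin{equation}\label{Aeta}
\|A-\eta_t(Z(t))\|\le C\varepsilon e^{-\lambda t}.
\end{equation}
Convergence on a common core implies $e^{i\sigma b_t(Z(t))}\to e^{i\sigma A}$ strongly for each $\sigma\in\R$ \cite[Theorems VIII.21, VIII.25]{RS}.

Suppose $\|u\|=1$ and $u\notin\CO$, and let $\psi=U(t)u$. There are $t_j\to\infty$ with $\|\Pi_{G(t_j)/j}\psi(t_j)\|\to0$. Since
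$$\|(e^{i\sigma b_t(Z)}-1)\psi\|\le2\|\Pi_r\psi\|+|\sigma||b_t|r,$$
we get $e^{i\sigma A}u=u$ for all $\sigma$, that is, $Au=0$. Put $\alpha_t=e^{\lambda t}\eta_t$. By \eqref{Aeta}, $\|(e^{i\alpha_t(Z)}-1)\psi(t)\|\le C\varepsilon$.

The ranges of $\pi_+$ and $\pi_-$ are dual for the symplectic form, and $|\alpha_t|\simeq1$. So there are bounded linear forms $\beta_t=\beta_t\pi_-$ whose Poisson bracket with $\alpha_t$ equals $\pi$. Then $e^{i\alpha_t(Z)}$ and $e^{i\beta_t(Z)}$ anticommute. By \eqref{heis}, $\limsup\|\pi_-Z(t)v\|\le C\varepsilon\|v\|$ for $v\in\CS$. By density, $\limsup\|(e^{i\beta_t(Z)}-1)\psi(t)\|\le C\varepsilon$.

Two anticommuting unitaries cannot both move a unit vector by less than $1/2$. For small $\varepsilon$ this is a contradiction.

\subsection{The drifting case}
Here $G(t)\simeq\la t\ra^{d+1}$, and $|z_*(t)|\simeq G(t)$ for large $t$. Proposition \ref{upper} applies with $\theta=0$ to every $p\in\tG^1$. For $\zeta\in\R^{2n}$ and $\psi\in\CS$,
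$$|\zeta|\,\|(1-\Pi_r)\psi\|\le\|(Z-\zeta)\psi\|+\sqrt{2n}\,r\|\psi\| .$$
Take $\zeta=z_*(t)$ and $r=cG(t)$, and use \eqref{heis} and \eqref{zstar}. We obtain, for $v\in\CS$ and then by density for all $v\in L^2$,
\begin{equation}\label{inner}
\limsup_{t\to\infty}\|(1-\Pi_{cG(t)})U(t)v\|\le C\Big(c\|v\|+\limsup_{t\to\infty}\|F(t)v\|\Big),
\end{equation}
with $C$ depending only on $h_0$. For small $\varepsilon$ and $c$ this gives $\CO=L^2\setminus\{0\}$. Classically, $z(t)-z_*(t)=O(t^d)+O(\varepsilon t^{d+1})$. This proves (ii).

Now let $p\in\tG^m$ with $m<1$. Since $\CB_0l=0$ and $\CN^dl\ne0$, the vector $l$ is not in the range of $\CB$. Choose a linear form $\eta$ with $\eta\CB=0$ and $\eta(l)=1$. On a classical orbit with $\eta(z(0))$ large, $\eta(z(t))'\ge1/2$ for all $t$. Then $\nabla p\to0$ along the orbit, and $z(t)=z_*(t)+o(t^{d+1})$. This orbit is optimal.

Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. For $t\ge1$ put $a_t=\chi(\eta/t)$. Then
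$$(\partial_t+X_{h_0})a_t=t^{-1}\chi'(\eta/t)(1-\eta/t)\ge0 .$$
The quantization of a function of $\eta$ is the same function of $\eta(Z)$. So this symbol gives a non-negative operator, $0\le a_t^W\le1$, and $\|a_t^W\|=1$. On ${\rm supp}\,a_t$ we have $|z|\gtrsim t$. Therefore $a_t\in S(t^{m-1}\la z\ra^{1-m})$ and $\nabla a_t\in S(t^{m-2}\la z\ra^{1-m})$, which gives
$$\|(\nabla p)^Wa_t^W\|\lesssim t^{m-1},\qquad\|[p^W,a_t^W]\|\lesssim t^{m-2}.$$
Hence $U(t)^*a_t^WU(t)$ is the sum of a bounded non-decreasing family and a norm convergent one. It has a strong limit $\Omega\ge0$. Moreover $\Omega\ge U(t)^*a_t^WU(t)-Ct^{m-1}$, so $\Omega\ne0$.

Let $v=\Omega u\ne0$. Then $U(t)v-a_t^WU(t)u\to0$, and so $F(t)v\to0$. We have
$$0<\la u,v\ra\le\|\Pi_{cG}U(t)u\|\,\|v\|+\|u\|\,\|(1-\Pi_{cG})U(t)v\| .$$
By \eqref{inner} with $c$ small, $u\in\CO$. Thus $\CO$ contains the complement of the proper closed subspace $\ker\Omega$, and (i) follows.\qed

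\section{Neutral normal forms -- Proof of Theorem \ref{main1} (iii)}\label{neg}

By the Banach--Steinhaus theorem, the quantum assertion in (iii) follows once $\|U(t)\|_{\CH^s\to\CH^s}/G(t)^s$ is unbounded.

\subsection{The case $d=0$}
Here $G$ is bounded, so we may assume $h_0=0$.

\begin{Proposition}\label{tunnel}
There is a real, time independent $p\in\CS(\R^{2n})$ such that every orbit of $p$ has diameter at most $2$, while $\sup_{t\ge0}\|e^{-itp^W}\|_{\CH^s\to\CH^s}=\infty$ for every $s>0$.
\end{Proposition}
\begin{proof}
Let $\chi\ne0$ be real, smooth and supported in the unit ball. The compact self-adjoint operator $K=\chi^W$ has a normalized eigenfunction $\phi\in\CS$ with eigenvalue $\kappa\ne0$. For $k\ge1$, let $y_k$ be the point $4^k$ of the $x_1$-axis and $y_k'$ the point $k4^k$ of the $\xi_1$-axis. Put
$$P_k=\rho(y_k)K\rho(y_k')^*+\rho(y_k')K\rho(y_k)^*,\qquad\phi_k^\pm=\rho(y_k)\phi\pm\rho(y_k')\phi .$$
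The symbol of $P_k$ is $p_k=2\chi(z-\frac{y_k+y_k'}2)\cos b_k(z)$, where $b_k$ is affine and $|\nabla b_k|=|y_k-y_k'|$. The $p_k$ are supported in disjoint unit balls. Since $\|K\rho(y)\phi\|=O(\la y\ra^{-N})$ for all $N$, the numbers
$$\delta_k=4^{-k^2}+\sum_\pm\Big(\|(P_k\mp\kappa)\phi_k^\pm\|+\sum_{j\ne k}\|P_j\phi_k^\pm\|\Big)$$
are $O(4^{-Nk})$ for all $N$. Let $\varepsilon_k=\min(1,\sqrt{\delta_k})$ and $p=\sum\varepsilon_kp_k$. Then $p\in\CS$, and every non-constant orbit stays in one of the balls.

We have $\|(p^W\mp\kappa\varepsilon_k)\phi_k^\pm\|\le\delta_k$. At $t=\pi/(2|\kappa|\varepsilon_k)$ it follows that
$$e^{-itp^W}\rho(y_k)\phi=c_k\rho(y_k')\phi+o(1)\quad\text{in }L^2,\qquad|c_k|=1 .$$
The $\CH^s$ norm of this vector is $\gtrsim(k4^k)^s$, whereas $\|\rho(y_k)\phi\|_s\lesssim4^{ks}$.
\end{proof}

\subsection{The case $d\ge1$}
Choose a scalar product $(\cdot,\cdot)_*$ for which $\CB_0$ is skew. Recall that $\CN^dl=0$.

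\smallskip\noindent{\bf Classical orbits.} We show that all orbits are $O(\la t\ra^d)$, for any $p\in\Gamma^{-\infty}$. Put $g=\J\nabla p=O(\la z\ra^{-4})$ and $y=\CN^dz$. Then $y'=\CB_0y+\CN^dg$, so the derivative of $|y|_*$ is $O(\la z\ra^{-4})$. The function $I=(\CN^{d-1}z,y)_*$ satisfies $|I|\lesssim|z|^2$ and
$$I'\ge|y|_*^2-C|y|_*-C\ge1\qquad\text{when }|y|_*\ge R_0,$$
for a large constant $R_0$. On any time interval where $|y|_*\ge R_0$, we thus have $\int\la z\ra^{-4}dt\lesssim\int_\R\la I\ra^{-2}dI$. So $y$ is bounded. Since $(e^{-t\CB_0}\CN^jz)'=e^{-t\CB_0}\CN^{j+1}z+O(1)$, descending induction gives $\CN^jz=O(\la t\ra^{d-j})$.

\smallskip\noindent{\bf A leaking state.} The matrix $\CN$ is Hamiltonian and $\CN^{2d}=0$, so the components of $\CN^dz$ Poisson commute. After a linear symplectic change of variables, they depend on $x$ only. The non-zero quadratic form $Q(x)=|\CN^dz|_*^2$ is conserved by $h_0$, so it commutes with $U_0(t)=e^{-ith_0^W}$. For $k\ge1$, put $\delta_k=2^{-k-4}$ and choose
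$$0\ne u_k\in C_c^\infty\big(\{4^{k^2}<Q<2\cdot4^{k^2}\}\big).$$
Choose $\omega_k\in C_c^\infty(0,1)$ with $w_k=\int\omega_k(\tau)U_0(-\tau)u_k\,d\tau\ne0$. On consecutive time intervals $[T_k,T_k+J_k]$, starting from $T_1=0$, define
$$f(t)=\frac{\delta_k}{\sqrt{J_k}\,\|w_k\|}\sum_{j=0}^{J_k-1}e^{i\theta_{k,j}}\omega_k(t-T_k-j)\,u_k,\qquad v(t)=\int_0^tU_0(-\tau)f(\tau)\,d\tau .$$
Choose the phases successively so that each new contribution to $v$ is orthogonal, for ${\rm Re}\la\cdot,\cdot\ra$, to the sum of the previous ones in the same interval. The $k$-th interval then contributes a vector of norm $\delta_k$, supported in the $k$-th shell of $Q$. Take the integers $J_k$ so large that $\|f(t)\|_k\le1$ on this interval, and that its partial contributions have norm at most $2\delta_k$.

Then $f$ is continuous and bounded in $\CS$, $\|v(t)\|\le1/8$, and $v(t)\to v_\infty$ in $L^2$. Also $\|Q^{s/2}v_\infty\|\ge2^{sk^2}\delta_k$ for every $k$, so this norm is infinite for all $s>0$.

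Put $\phi(t)=U_0(t)v(t)$. Let $b_t$ be a component of $d!\,t^{-d}e^{-t\CB_0}z$. The affine function $b_t\circ\varphi^0_{t,0}$ converges to the same component $b$ of $\CN^dz+\CN^{d-1}l$. Hence bounded continuous functions of $U_0(t)^*b_t(Z)U_0(t)$ converge strongly to those of $b(Z)$. Truncating $|\cdot|^s$, we get
$$\big\||b(Z)|^sv_\infty\big\|\le\liminf_{t\to\infty}\big\||b_t(Z)|^s\phi(t)\big\|\lesssim\liminf_{t\to\infty}t^{-ds}\|\phi(t)\|_s .$$
The left side is infinite for some component. So $t^{-ds}\|\phi(t)\|_s\to\infty$.

\smallskip\noindent{\bf The perturbation.} Put
$$\gamma=\big(1-\|\phi\|^2+|\la\phi,e_0\ra|^2\big)^{1/2}\ge\tfrac12,\qquad c=\gamma-\la\phi,e_0\ra,\qquad\psi=\phi+c\,e_0 .$$
Then $\|\psi\|=1$ and $\la\psi,e_0\ra=\gamma$. Since $\phi'=-ih_0^W\phi+f$, both $c$ and $c'$ are bounded and continuous. So
$$r=i\psi'-h_0^W\psi=if+ic'e_0-c\,h_0^We_0$$
is continuous and bounded in $\CS$. The number $\la\psi,r\ra$ is real because $\|\psi\|$ is constant. Define
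\begin{equation}\label{P}
P(t)u=\gamma^{-1}\big(\la u,e_0\ra r+\la u,r\ra e_0\big)-\gamma^{-2}\la\psi,r\ra\la u,e_0\ra e_0 .
\end{equation}
This operator is symmetric, its symbol $p$ lies in $\Gamma^{-\infty}$, and $P\psi=r$. Thus $\psi$ solves \eqref{PDE}, with $\psi(0)=e_0$ and $\|\psi(t)\|_s/G(t)^s\to\infty$. This proves (iii).

\begin{remark}\label{stationary}
For any $h_0$, formula \eqref{P} with $\psi=e_0$, $\gamma=1$ and $r=-h_0^We_0$ makes $e_0$ a stationary solution. So the smallness assumption in Theorem \ref{main1}(ii) cannot be dropped.
\end{remark}

\begin{proof}[End of the proof of Theorem \ref{main1}]
By Baire's theorem, the Hamiltonians in (iii) lack the correspondence property. If $h_0$ is drifting, its homogeneous part is neutral. We then take for $p\in\Gamma^1$ the perturbation that (iii) gives for the homogeneous part, minus the linear part of $h_0$. Together with (i), this proves the equivalence.
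\end{proof}

\section{Stability and the Ehrenfest time -- Proof of Theorem \ref{main3}}\label{ehr}

By Section \ref{red}, we may assume $h_0=0$.

\subsection{Upper bounds}

\begin{lemma}\label{flow}
Let $p\in\Gamma^m$ and $c>0$. There is $\delta>0$ with the following property. If $R\ge2$, $|t-\tau|\le\delta R^{2-m}\log R$, and the orbit through $z$ at time $\tau$ stays outside the ball of radius $cR$ between $\tau$ and $t$, then
$$\|d\varphi_{t,\tau}(z)\|\le R^{1/4},\qquad|\partial^\alpha\varphi_{t,\tau}(z)|\le C_\alpha R^{1-3|\alpha|/4}\quad(|\alpha|\ge1).$$
\end{lemma}
\begin{proof}
Use the variables $z/R$ and $\sigma=R^{m-2}t$. Along the orbit, all derivatives of positive order of the vector field are bounded, the first one by some $C_0>0$. Differentiating the equation and using Gronwall's lemma inductively, we bound the derivatives of order $j$ of the flow by $C_je^{jC_0|\Delta\sigma|}$, with $C_1=1$. Take $\delta=1/(4C_0)$.
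\end{proof}

The time condition of the lemma holds on $[0,T]$ as soon as $R\ge Cr_m(T)$, with $C$ large.

\smallskip\noindent{\bf The bound in (i).} Suppose $K^{-1}\la z(0)\ra\le\la z(t)\ra\le K\la z(0)\ra$ on all orbits. Let $f$ be smooth, with $0\le f\le1$, $f=0$ for $|z|\le1$ and $f=1$ for $|z|\ge2$. Fix $N>2s$. For $R\ge Cr_m(T)$ and $t\le T$, put
$$a_t(z)=R^{Nf(\varphi_{0,t}(z)/R)} .$$
The gradient of $a_t$ is supported on orbits that remain in $|z|\simeq R$. Lemma \ref{flow} gives $|\partial^\alpha a_t|\le C_\alpha R^{-|\alpha|/2}a_t$. Hence $a_t(z+y)/a_t(z)$ is bounded for $|y|\le R^{1/2}$, and is at most $R^N\le|y|^{2N}$ otherwise. So the $a_t$ are weights, uniformly in $t$ and $R$. Moreover,
$$(\partial_t+X_p)a_t=0,\qquad\nabla^3a_t\in S\big(a_t(\la z\ra/R)^{3-m}\big),\qquad\nabla^3p\in S(\la z\ra^{m-3}).$$
Let $\psi$ be a normalized Schwartz solution, $\mu_t=\mu_{\psi(t)}$, and $E=\la a_t^W\psi,\psi\ra$. Lemmas \ref{comm} and \ref{hus} give
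$$E=\big(1+O(R^{-1/2})\big)\int a_t\,d\mu_t,\qquad|E'|\lesssim R^{m-3}E .$$
Since $R^{m-3}T\le\delta R^{-1}\log R$, we get $\int a_Td\mu_T\le2\int a_0d\mu_0$ for $C$ large. As $a_T=R^N$ for $|z|\ge3KR$, this yields
$$\mu_T(|z|\ge3KR)\le2\mu_0(|z|\ge R)+2R^{-N}.$$
Integrating against $R^{2s-1}dR$ over $R\ge Cr_m(T)$, we obtain $\|\psi(T)\|_s^2\lesssim r_m(T)^{2s}+\|\psi(0)\|_s^2$, which proves the bound.

\smallskip\noindent{\bf The bound in (ii).} Quantum stability means that $U(t,\tau)$ is uniformly bounded on $\CH^s$. Let $z(t)$ be an orbit, $T$ large, and $R=Cr_m(T)>|z(0)|$. Suppose $|z(T)|>R$, and let $\tau<T$ be the last time with $|z(\tau)|=R$. By Lemma \ref{flow} with $c=1/2$ and a continuity argument, orbits starting within $R^{1/2}$ of $z(\tau)$ at time $\tau$ stay within $R^{3/4}$ of $z(t)$ up to time $T$.

Take $f\in C_c^\infty(\{|z|<1\})$ equal to $1$ near $0$, and put
$$a_t=f\big(R^{-1/2}(\varphi_{\tau,t}(z)-z(\tau))\big).$$
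By Lemma \ref{flow}, $a_t\in S(1)$, and $a_t$ is supported in $|z|\ge|z(t)|/2\ge R/2$. Let $\psi(t)=U(t,\tau)e_{z(\tau)}$. Lemma \ref{comm} with $k=3$ gives $\frac d{dt}\la a_t^W\psi,\psi\ra=O(R^{m-3})$. The value at $t=\tau$ tends to $1$ as $R\to\infty$. Since $a_T\in S((\la z\ra/|z(T)|)^{2s})$, we conclude that
$$\tfrac12\le\la a_T^W\psi(T),\psi(T)\ra\lesssim|z(T)|^{-2s}\|\psi(T)\|_s^2\lesssim(R/|z(T)|)^{2s}.$$
Thus $|z(T)|\lesssim r_m(T)$.

\subsection{Moves}
A \emph{move of scale $R$} is a pair $(a,\sigma)$, where $a$ is a real symbol and
$${\rm supp}\,a\subset\{R/2\le|z|\le C_*R\},\qquad|\partial^\alpha a|\le C_\alpha R^{2-|\alpha|},\qquad|\sigma|\le C_*\log R,$$
with constants independent of $R$. It acts classically by the time-$\sigma$ flow of $a$, and on $L^2$ by $e^{-i\sigma a^W}$. Its inverse is $(a,-\sigma)$. Products are read from right to left.

\begin{lemma}\label{loc}
For every move, $\|e^{-i\sigma a^W}u\|_s\simeq\|u\|_s$, uniformly in $R$.
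\end{lemma}
\begin{proof}
Take $\chi_1\in C_c^\infty(\R^{2n}\setminus\{0\})$ with $0\le\chi_1\le1$, equal to $1$ near $\{1/2\le|z|\le C_*\}$. Put $w=\la z\ra(1-\chi_1(z/R))+R\chi_1(z/R)$. Then $w\simeq\la z\ra$, $w^{2s}$ satisfies the estimates of $\Gamma^{2s}$ uniformly, and $w$ is constant near ${\rm supp}\,a$. For $k\ge\max(3,2s)$ we have $\nabla^kw^{2s}\in S(1)$ and $\nabla^ka\in S(R^{-1})$. By Lemma \ref{comm}, $\|[a^W,(w^{2s})^W]\|\lesssim R^{-1}$.

So the quantity $\la(w^{2s})^Wu,u\ra+C_1\|u\|^2$ changes by $O(R^{-1}\log R)\|u\|^2$ during the move. For $C_1$ large it is comparable to $\|u\|_s^2$, by Lemma \ref{hus}.
\end{proof}

Suppose that for each $k\ge k_0$ we are given a product of a fixed number of moves of scale $R=2^k$, which we call \emph{stage $k$}. Fix $K\ge1$ and $0\le\omega\in C_c^\infty(0,1)$ with $\int\omega=1$. We run the moves one after another. Each move of stage $k$ occupies a time interval $[t',t'+\tau_k]$ of length $\tau_k=Kk2^{k(2-m)}$, on which
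$$p(t,z)=\sigma\tau_k^{-1}\omega\big((t-t')/\tau_k\big)\,a(z).$$
Then $p\in\Gamma^m$, with constants $O(1/K)$. If stage $k$ occupies $[t_k,t_{k+1}]$, then on this interval
\begin{equation}\label{stage}
2^k\simeq r_m(t),\qquad\|\psi(t)\|_s\simeq\|\psi(t_k)\|_s,\qquad\la z(t)\ra\simeq\la z(t_k)\ra .
\end{equation}
The first relation holds because $t_{k+1}\simeq k2^{k(2-m)}$, and the second is Lemma \ref{loc}. The third holds because the moves preserve the annulus and fix its complement.

From now on we write $z=(x,\xi,z')$, where $(x,\xi)$ is the first pair of conjugate variables.

\subsection{Classical escape with quantum stability}
Let $\chi_2$ be smooth, supported in $\{1/2\le|z|\le3\}$, and equal to $1$ near the segment $[1,2]$ of the $x$-axis. Put
$$a=\chi_2(z/R)(x-R)\xi,\qquad b=\chi_2(z/R)R\xi,$$
and let stage $k$ be $(a,3\log R)(b,R^{-3})(a,-3\log R)$.

The first move fixes the point $(R,0,0)$. The second takes it to $(R+R^{-2},0,0)$, and the third to $(2R,0,0)$. By \eqref{stage}, the orbit of $(2^{k_0},0,0)$ satisfies $\la z(t)\ra\simeq r_m(t)$. It is optimal, since every orbit satisfies $|z(t)|\le\max(|z(0)|,3\cdot2^k)$ during stage $k$.

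On the quantum side $R^{-2}b\in S(1)$, so $e^{\mp iR^{-3}b^W}=1+O(R^{-1})$ on $\CH^s$. By Lemma \ref{loc}, $U(t_{k+1},t_k)^{\pm1}=1+O(2^{-k})$ on $\CH^s$. The products of these operators are uniformly bounded, and \eqref{stage} gives quantum stability for every $s$. This proves (ii).

\subsection{Quantum escape with classical stability}
Put $W(x)=\frac1{10}\sin x$. Let $g_\pm\in C_c^\infty(\pm(\frac14,\frac34))$ be real and equal to $1$ on $\pm[\frac38,\frac58]$. Fix $u\in\CS$ with $\|u\|=1$ and with Fourier transform supported in $|\xi|\le1/8$. Put $u_\pm=e^{\pm ix/2}u$ and
$$A_\pm=g_\pm(D_x),\qquad A_0=e^{iW}A_-e^{-iW}.$$

\begin{lemma}\label{grover}
A finite product of operators $e^{-i\sigma A_-}$, $e^{-i\sigma A_0}$, $e^{-i\sigma A_+}$ maps $u_-$ to $u_+$.
\end{lemma}
\begin{proof}
The functions $e^{ijx}u_-$, $j\in\mathbb Z$, are orthonormal, and their closed span is invariant under $e^{\pm iW}$. On this span, $A_\pm$ and $A_0$ are the orthogonal projections onto $u_\pm$ and $u_0=e^{iW}u_-$. The products $\la u_0,u_-\ra$ and $\la u_0,u_+\ra$ are the Bessel values $J_0(1/10)$ and $J_1(1/10)$, which lie in $(0,1)$.

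On the projective line of ${\rm span}(u_0,u_\pm)$, the groups $e^{-i\sigma A_0}$ and $e^{-i\sigma A_\pm}$ therefore act as the rotations about two distinct axes. Such rotations generate ${\rm SO}(3)$. So finite products take $u_-$ to $u_0$, and $u_0$ to $u_+$, up to a phase. A last factor $e^{-i\sigma A_+}$ corrects the phase.
\end{proof}

Let $\chi\in C_c^\infty(-\frac14,\frac14)$, with $0\le\chi\le1$ and $\chi=1$ on $[-\frac18,\frac18]$. Let $\beta\in C_c^\infty(\R)$ be real, with $|\beta'|\le1$ and $\beta(x)=x$ on $[-\frac18,\frac18]$. For $R=2^k$ large, put
$$L=\log R,\qquad M=R/L,\qquad\eta=\xi-R,\qquad\kappa=\chi(|z'|/R),$$
with $\kappa=1$ if $n=1$. We use the following symbols, each paired with a \emph{model} in which cutoffs are removed:
$$\begin{array}{lll}
a_{\rm d}=R\beta(x/R)\,\eta\,\chi(\eta/R)\,\kappa,&\text{model}&x\eta,\\[1mm]
a_{\rm k}=W(x/M)\,\chi(x/R)\,\chi(\eta/R)\,\kappa,&\text{model}&W(x/M),\\[1mm]
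a_\pm=g_\pm(\eta/M)\,\chi(x/R)\,\kappa,&\text{model}&g_\pm(\eta/M),\\[1mm]
b_j=-R^2\beta(x/R)\,\vartheta_j(\xi/R)\,\kappa,&\text{model}&-Rx\,\vartheta_j(\xi/R),\quad j=1,2,3.
\end{array}$$
Here $\vartheta_j\in C_c^\infty(\frac34,3)$ is real, $\vartheta_j(1)=\vartheta_j(2)=0$, and
$$\vartheta_1(r)=r-1\ \text{ on }[1,\tfrac54],\qquad\vartheta_2=1\ \text{ on }[\tfrac{17}{16},\tfrac{31}{16}],\qquad\vartheta_3(r)=2-r\ \text{ on }[\tfrac74,2].$$
All these symbols are admissible for moves of scale $R$, because $M^{-|\alpha|}\le C_\alpha R^{2-|\alpha|}$. On their supports $|z|\simeq\xi$. Define
\begin{gather*}
\mathsf D=(a_{\rm d},\log M),\qquad\mathsf K=\mathsf D^{-1}(a_{\rm k},1)\mathsf D,\\
\mathsf G_\pm(\sigma)=\mathsf D(a_\pm,\sigma)\mathsf D^{-1},\qquad\mathsf G_0(\sigma)=\mathsf K^{-1}\mathsf G_-(\sigma)\mathsf K,\\
\mathsf T=(b_3,\log\tfrac R4)(b_2,\tfrac34)(b_1,\log\tfrac R4).
\end{gather*}
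Let $\mathsf C$ be the product in Lemma \ref{grover}, with each $e^{-i\sigma A_\bullet}$ replaced by $\mathsf G_\bullet(\sigma)$. Stage $k$ is $\mathsf T\mathsf C$.

\smallskip\noindent$\bullet$ {\bf Classical motion.} We claim that each stage preserves every hyperplane $\Sigma_j=\{\xi=2^j\}$, $j\in\mathbb Z$. This holds for $\mathsf T$, because $\partial_xb_1$, $\partial_xb_2$ and $\partial_xb_3$ vanish on all of them. The supports of the moves in $\mathsf C$ meet only $\Sigma_k=\{\eta=0\}$.

Along the flow of $a_{\rm d}$ we have $|\eta'|\le|\eta|$. So $\mathsf D^{\pm1}$ multiplies $|\eta|$ by at most $M$. Since $a_\pm=0$ near $\{|\eta|\le M/4\}$, the maps $\mathsf G_\pm(\sigma)$ fix every point with $|\eta|\le1/4$. Next,
$$|\partial_xa_{\rm k}|\le\frac1{10M}+\frac CR\le\frac1{4M}$$
for large $R$. So $\mathsf K$ maps $\Sigma_k$ into $\{|\eta|\le1/4\}$, and $\mathsf G_0(\sigma)$ fixes $\Sigma_k$ pointwise. The claim follows.

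Each stage is a compactly supported diffeomorphism, so it also preserves the slabs between consecutive hyperplanes. A non-constant orbit stays in the union of the supports, where $|z|\simeq\xi$. Hence $\la z(t_k)\ra\simeq\la z(0)\ra$, and \eqref{stage} gives classical stability.

\smallskip\noindent$\bullet$ {\bf Quantum motion for the models.} Let $\CD_\lambda\phi=\lambda^{-1/2}\phi(x/\lambda,\cdot)$. With the models in place of the symbols, and after conjugation by $e^{iRx}$, the products $\mathsf D$, $\mathsf K$ and $\mathsf G_\bullet(\sigma)$ act as $\CD_M$, $e^{-iW}$ and $e^{-i\sigma A_\bullet}$. So $\mathsf C$ takes $e^{iRx}u_-$ to $e^{iRx}u_+$.

The model of $b_j$ transports the Fourier transform unitarily along $\xi'=R\vartheta_j(\xi/R)$. This vector field is affine on the Fourier support of our state. The three moves of $\mathsf T$ therefore give
$$e^{iRx}u_+\ \mapsto\ e^{iRx}\CD_{4/R}u_+\ \mapsto\ e^{7iRx/4}\CD_{4/R}u_+=e^{2iRx}\CD_{4/R}u_-\ \mapsto\ e^{2iRx}u_- .$$
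Thus the model stage takes $\phi_k=e^{i2^kx}u_-$ exactly to $\phi_{k+1}$.

\smallskip\noindent$\bullet$ {\bf Errors.} At each moment the model state is $e^{iyx}\CD_\lambda\phi$, with $\phi$ in a bounded subset of $\CS$ independent of $k$. Conjugation by $e^{iyx}\CD_\lambda$ replaces $(x,\xi)$ by $(\lambda x,y+\xi/\lambda)$ in the symbols. After this substitution, the difference between each symbol and its model is
$$\begin{array}{lll}
a_{\rm d}:&\xi\big[\frac R\lambda\beta(\frac{\lambda x}R)\chi(\frac\xi{\lambda R})\kappa-x\big],&y=R,\ \ M^{-1}\le\lambda\le M,\\[1.5mm]
a_{\rm k}:&W(x)\big[\chi(\frac xL)\chi(\frac\xi{MR})\kappa-1\big],&y=R,\ \ \lambda=M,\\[1.5mm]
a_\pm:&g_\pm(\xi)\big[\chi(\frac x{MR})\kappa-1\big],&y=R,\ \ \lambda=M^{-1},\\[1.5mm]
b_j:&-R\,\vartheta_j(\frac yR+\frac\xi{\lambda R})\big[R\beta(\frac{\lambda x}R)\kappa-\lambda x\big],&4/R\le\lambda\le1.
\end{array}$$
The first three lie in $S(\la z\ra^2)$ and vanish for $|z|\le L/8$. The last lies in $S(R\la z\ra)$ and vanishes for $|z|\le R/8$. So all four lie in $S(L^{-3}\la z\ra^5)$, and by Lemma \ref{hus} they map $\phi$ to a vector of norm $O(L^{-3})$. The moves have total duration $O(L)$. Duhamel's formula gives
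$$\|U(t_{k+1},t_k)\phi_k-\phi_{k+1}\|\lesssim L^{-2}\lesssim k^{-2}.$$

Hence $U(t_k)^{-1}\phi_k$ converges in $L^2$ to a unit vector $\phi_\infty$, and $\la\psi(t_k),\phi_k\ra\to\la\psi(0),\phi_\infty\ra$ for every solution. The Fourier transform of $\phi_k$ is supported in $\xi\ge2^{k-1}$, so $|\la\psi(t_k),\phi_k\ra|\lesssim2^{-ks}\|\psi(t_k)\|_s$. If $\la\psi(0),\phi_\infty\ra\ne0$, then \eqref{stage} gives $\|\psi(t)\|_s\gtrsim r_m(t)^s$. The matching upper bound was proved above. This completes the proof of Theorem \ref{main3}.\qed

\section{Applications in the time periodic and quasi-periodic situations}\label{app}

Every time periodic $h_0$ is reducible \cite[Section 7]{LLZ}, so Theorem \ref{main1} applies to it. The next statement shows that the prediction fails in the class of the example from \cite{Mas} that motivated it.

\begin{Corollary}\label{per}
Let $h_0=|z|^2/2$. There is a $2\pi$-periodic $p\in\Gamma^{-\infty}$ such that, for every $\varepsilon>0$, the Hamiltonian $h_0+\varepsilon p$ has the following properties. All classical orbits satisfy $\big||z(t)|-|z(0)|\big|\le2$. For each $s>0$, the norm $\|\psi(t)\|_s$ is unbounded for a residual set of $\psi(0)\in\CH^s$.
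\end{Corollary}
\begin{proof}
Take $p(t,z)=p_1(e^{-t\J}z)$, with $p_1$ from Proposition \ref{tunnel}. In the rotating frame the Hamiltonian becomes $\varepsilon p_1$, and neither $|z|$ nor $\|\cdot\|_s$ changes.
\end{proof}

\begin{Corollary}\label{qp}
Let $\CA(t)=\mathbf A(\vartheta+t\omega)$, where $\mathbf A\in C^0(\mathbb T^\nu,{\rm sp}(n,\R))$ and $\omega$ is rationally independent. Let $\ell$ be bounded and continuous, and assume that the top Lyapunov exponent $\lambda_1$ is positive. Then, for almost every $\vartheta$, Theorem \ref{main2} applies to all $p\in\tG^m$, $m<2$. If $\lambda_1$ is simple, as it always is for $n=1$, then $h_0+p$ has the correspondence property.
\end{Corollary}
\begin{proof}
By the Oseledets theorem \cite[Chapter 3]{Arn}, for almost every $\vartheta$ there are exponents $\lambda_1>\lambda_2>\cdots$ and complementary projections $\pi_j$ with
$$\|\Phi(t)\pi_j\|=e^{\lambda_jt+o(t)},\qquad\|\pi_j\Phi(t)^{-1}\|=e^{-\lambda_jt+o(t)}.$$
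Let $\epsilon>0$ be small and $\tau\le t$. Then $\|\Phi(t)\pi_j\|\lesssim e^{(\lambda_j-\lambda_1+\epsilon)\tau}\|\Phi(t)\|$. This is clear for $j=1$, and for $j>1$ it holds because the exponent is negative. Summing over $j$ in $\Phi(t,\tau)=\sum_j\Phi(t)\pi_j\cdot\pi_j\Phi(\tau)^{-1}$, we get
$$\|\Phi(t,\tau)\|\lesssim e^{-(\lambda_1-2\epsilon)\tau}\|\Phi(t)\| .$$
This implies \eqref{E} for every $\theta<1$. If $\pi_1$ has rank one, then $|\Phi(t)v|\simeq\|\Phi(t)\|$ for every non-zero $v$ in its range.
\end{proof}

The corollary needs no smallness, Diophantine condition or reducibility. In particular, it covers non-uniformly hyperbolic systems.

\end{document}
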